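\documentclass[a4paper,oneside,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\renewcommand\epsilon\varepsilon
\renewcommand\geq\geqslant
\renewcommand\leq\leqslant

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rque}{Remark}[section]

\DeclareMathOperator{\sgn}{sgn}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\tG}{\widetilde{\Gamma}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\I}{\mathcal{I}_\pi}

\begin{document}

\title{Short proofs of transport-information inequalities for positively curved Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs, with better constants, of the three transport-information inequalities of Fathi and Shu \cite{FS} for reversible Markov chains on finite or countable spaces. Under CD$(\kappa,\infty)$, the $L^1$ inequality follows from the maximum principle applied to a single function. Under the exponential curvature condition, the weak inequality follows from counting the jumps of an explicit process, with no duality and no Hamilton--Jacobi equation; this proves it for both orders of the two measures. We also show that the $L^1$ distance in the first inequality has to be understood in its dual form.
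\end{abstract}

\section{Introduction}

On a Riemannian manifold with positive Ricci curvature, the transport distance from a probability measure to equilibrium is controlled by its Fisher information. Inequalities of this type give Gaussian concentration for the invariant measure and for time averages of the process; see \cite{GLWY}.

For Markov chains the chain rule fails, and there are several inequivalent notions of curvature. Fathi and Shu \cite{FS} proved a transport-information inequality for each of three such notions, those of Bakry and \'Emery \cite{BE}, of Bauer \textit{et al.} \cite{BHLLMY} and of Ollivier \cite{Oll}. Their proofs interpolate along the semigroup. The first relies on the commutation estimate $\Gamma(P_tg)\leq e^{-2\kappa t}P_t\Gamma(g)$ of \cite{KKRT}. The second uses a nonlinear commutation estimate, the duality theorem for weak transport costs \cite{GRST} and a Hamilton--Jacobi inequality on graphs \cite{Shu}. Extensions of the $L^1$ results to other settings can be found in \cite{MST,OSY}.

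The purpose of this note is to prove all three theorems without these tools. Statement numbers in \cite{FS} refer to the arXiv version of September 2015.

\subsection*{Markov chains and curvature conditions}

Let $K$ be an irreducible Markov kernel on a finite or countable set $\cX$, reversible with respect to a probability measure $\pi$. Local finiteness is not assumed. Put $J(x):=1-K(x,x)$ and $J:=\sup_xJ(x)$, and let $d$ be the graph distance, for which $x\neq y$ are neighbours when $K(x,y)>0$. The generator is $L:=K-\mathrm{Id}$, the semigroup is $P_t:=e^{tL}$, and
$$\Gamma(u,v)(x):=\frac12\sum_y(u(y)-u(x))(v(y)-v(x))K(x,y),\qquad\Gamma(u):=\Gamma(u,u).$$
We write $W_1$ for the $L^1$ Wasserstein distance of $(\cX,d)$. The constants $\kappa,\kappa_e,\kappa_c$ below are positive.

\begin{defn}
Set $\Gamma_2(u):=\frac12L\Gamma(u)-\Gamma(u,Lu)$ and $\tG_2(u):=\Gamma_2(u)-\Gamma\big(u,\Gamma(u)/u\big)$. The chain

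(i) satisfies CD$(\kappa,\infty)$ if $\Gamma_2(u)\geq\kappa\Gamma(u)$ for all bounded $u$;

(ii) satisfies CDE'$(\kappa_e,\infty)$ if $\tG_2(u)\geq\kappa_e\Gamma(u)$ for all bounded $u$ with $\inf u>0$;

(iii) has coarse Ricci curvature at least $\kappa_c$ if $W_1(\mu P_t,\nu P_t)\leq e^{-\kappa_ct}W_1(\mu,\nu)$ for all probability measures $\mu,\nu$ and all $t\geq0$.
\end{defn}

\subsection*{Transport-information inequalities}

A \emph{density} is a function $f\geq0$ with $\int f\,d\pi=1$. Its Fisher information is
$$\I(f):=4\int\Gamma(\sqrt f)\,d\pi=2\sum_{x,y}\big(\sqrt{f(y)}-\sqrt{f(x)}\big)^2K(x,y)\pi(x).$$

\begin{defn}
For probability measures $\mu,\nu$ on $\cX$, let
\begin{align*}
W_\Gamma(\mu,\nu)&:=\sup\Big\{\int g\,d\mu-\int g\,d\nu\ :\ g\text{ bounded},\ \Gamma(g)\leq1\Big\},\\
\tW_2(\nu|\mu)^2&:=\inf_{X\sim\mu,\ Y\sim\nu}\E\Big[\E\big[d(X,Y)\,|\,X\big]^2\Big].
\end{align*}
The second quantity is Marton's weak transport cost \cite{Mar}. We also set $d_\Gamma(x,y):=W_\Gamma(\delta_x,\delta_y)$.
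\end{defn}

By Kantorovich--Rubinstein duality \cite[Theorem 1.14]{Vil}, $W_1(\mu,\nu)$ is the supremum of $\int g\,d\mu-\int g\,d\nu$ over bounded $1$-Lipschitz functions $g$. These satisfy $\Gamma(g)\leq J/2$, so
\begin{equation}\label{compare}
W_1\leq\sqrt{J/2}\;W_\Gamma.
\end{equation}

We can now state the results.

\begin{thm}\label{thmCD}
If CD$(\kappa,\infty)$ holds, then for every density $f$,
$$W_\Gamma(f\pi,\pi)^2\leq\frac1{\kappa^2}\I(f),\qquad\text{and hence}\qquad W_1(f\pi,\pi)^2\leq\frac J{2\kappa^2}\I(f).$$
\end{thm}

This is \cite[Theorem 1.10]{FS}, with the constant $2$ replaced by the optimal constant $1$. One point of interpretation matters. In \cite{FS} the distance is written $W_{1,d_\Gamma}$ and is identified with $W_\Gamma$, on the ground that the $1$-Lipschitz functions for $d_\Gamma$ are those with $\Gamma(g)\leq1$. The proof given there and its applications concern $W_\Gamma$. However, a $1$-Lipschitz function for $d_\Gamma$ need not satisfy $\Gamma(g)\leq1$. If $W_{1,d_\Gamma}$ is instead defined by couplings, the inequality is false with any constant in place of $2$; see Proposition \ref{counter}.

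The proof of Theorem \ref{thmCD} also gives the diameter bound of Liu, M\"unch and Peyerimhoff \cite{LMP}, which we shall need later.

\begin{cor}\label{diam}
If CD$(\kappa,\infty)$ holds, then for all $x,y\in\cX$,
$$\kappa\,d_\Gamma(x,y)\leq\sqrt{2J(x)}+\sqrt{2J(y)}\qquad\text{and}\qquad\kappa\,d(x,y)\leq2J.$$
\end{cor}

Since truncating $g$ does not increase $\Gamma(g)$, it follows that under CD$(\kappa,\infty)$ every $g$ with $\Gamma(g)\leq1$ is bounded. Thus nothing is lost by the boundedness requirement in $W_\Gamma$.

\begin{thm}\label{thmCDE}
If CDE'$(\kappa_e,\infty)$ holds, then for every density $f$,
$$\tW_2(\pi|f\pi)^2\leq\frac J{\kappa_e^2}\I(f)\qquad\text{and}\qquad\tW_2(f\pi|\pi)^2\leq\frac{3J}{2\kappa_e^2}\I(f).$$
\end{thm}

The statement of \cite[Theorem 1.12]{FS} is the second inequality, with constant $2J/\kappa_e^2$. The duality formula used in its proof is the one for the cost appearing in the first inequality. For the remaining order, \cite{FS} obtains a bound by the larger quantity $\int\Gamma(f)/f\,d\pi$ and leaves the bound by $\I(f)$ open. Theorem \ref{thmCDE} covers both orders.

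\begin{thm}\label{thmOll}
If the coarse Ricci curvature is at least $\kappa_c$, then for every density $f$,
$$W_1(f\pi,\pi)^2\leq\frac1{2\kappa_c^2}\I(f)\Big(J-\frac18\I(f)\Big).$$
\end{thm}

This is \cite[Theorem 1.13]{FS}, improved by a factor $2$.

Several ideas in the proofs come from earlier work. Deducing a transport-information inequality from a gradient bound for the Poisson equation is the method of Guillin, L\'eonard, Wu and Yao \cite[Section 4]{GLWY}; for jump processes see \cite[Section 5]{GGW} and \cite[Remark 3.12]{CLW}. The maximum principle was combined with the curvature-dimension condition on graphs by Chung, Lin and Yau \cite{CLY}, to estimate eigenfunctions. Our proof of Theorem \ref{thmCD} joins these two ideas. The proof of Theorem \ref{thmCDE} follows the strategy of Otto and Villani \cite{OV}, which bounds a transport distance by the length of the heat flow. The process we use for this was introduced, on grids and for the purpose of sampling, by Zhang, Yin, Li and Xie \cite{ZYLX}. What we add is the estimate of its weak transport cost from both ends. The proof of Theorem \ref{thmOll} in \cite{FS} is already short, and ours differs little from it.

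Section \ref{prelim} contains three elementary facts that do not involve curvature. Sections \ref{sectCD}, \ref{sectCDE} and \ref{sectOll} prove the three theorems in turn, and Section \ref{sectEx} gives examples.

\section{Preliminaries}\label{prelim}

In this section $f$ is a density and $h:=\sqrt f$. For bounded $g$ and $\lambda>0$, the resolvent $u_\lambda:=\int_0^\infty e^{-\lambda t}P_tg\,dt$ is bounded and solves
\begin{equation}\label{resolvent}
\lambda u_\lambda-Lu_\lambda=g.
\end{equation}
An irreducible continuous-time chain with an invariant probability measure converges to that measure \cite[Theorem 3.6.2]{Nor}. Hence $\lambda u_\lambda\to\int g\,d\pi$ pointwise and boundedly as $\lambda\to0$. Integrating \eqref{resolvent} against $(f-1)\pi$ and using reversibility, we get
\begin{equation}\label{repr}
\int gf\,d\pi-\int g\,d\pi=\lim_{\lambda\to0}\int\Gamma(u_\lambda,f)\,d\pi.
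\end{equation}

The next lemma says that the chain rule for the square survives after integration.

\begin{lem}\label{chain}
For every bounded $u$,
$$\int\Gamma(u,f)\,d\pi=2\int h\,\Gamma(u,h)\,d\pi\leq\sqrt{\|\Gamma(u)\|_\infty\,\I(f)}.$$
\end{lem}

\begin{proof}
Write $f(y)-f(x)=(h(y)-h(x))(h(x)+h(y))$. The expression $(u(y)-u(x))(h(y)-h(x))K(x,y)\pi(x)$ is symmetric in $x,y$, so in the double sum $h(x)+h(y)$ can be replaced by $2h(x)$. The inequality is Cauchy--Schwarz, since $\int h^2\,d\pi=1$.
\end{proof}

The last lemma is used only for Theorem \ref{thmCDE}.

\begin{lem}\label{flux}
Let $j(x,y):=(f(x)-f(y))_+K(x,y)\pi(x)$. If $0\leq a\leq D$ and $\int a^2f\,d\pi\leq M^2$, then

(i) $\sum_{x,y}a(x)j(x,y)\leq M\sqrt{J\,\I(f)}$;

(ii) $\sum_{x,y}a(y)j(x,y)\leq M\sqrt{J\,\I(f)}+\frac D4\,\I(f)$.
\end{lem}

\begin{proof}
With $\delta:=(h(x)-h(y))_+$, we have
$$(f(x)-f(y))_+=2h(x)\delta-\delta^2=2h(y)\delta+\delta^2,\qquad\sum_{x,y}\delta^2K(x,y)\pi(x)=\frac14\I(f).$$
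Moreover $\sum_{x\neq y}a(x)^2h(x)^2K(x,y)\pi(x)\leq JM^2$, and by reversibility the same holds with $a(y)^2h(y)^2$. Apply Cauchy--Schwarz to the term $2h(x)\delta$ for (i), and to the term $2h(y)\delta$ for (ii).
\end{proof}

\section{The $L^1$ inequality under CD$(\kappa,\infty)$}\label{sectCD}

\begin{proof}[Proof of Theorem \ref{thmCD}]
Let $g$ be bounded with $\Gamma(g)\leq1$. Put $u:=u_\lambda$ and $S:=\sup\Gamma(u)<\infty$. Since $L=K-\mathrm{Id}$, we have $L\Gamma(u)\leq S-\Gamma(u)$. By \eqref{resolvent}, $-\Gamma(u,Lu)=\Gamma(u,g)-\lambda\Gamma(u)\leq\sqrt S$. Therefore
$$\kappa\Gamma(u)\leq\Gamma_2(u)\leq\tfrac12\big(S-\Gamma(u)\big)+\sqrt S.$$
Along points where $\Gamma(u)$ tends to $S$, this gives $\kappa S\leq\sqrt S$, that is,
\begin{equation}\label{gradient}
\Gamma(u_\lambda)\leq\kappa^{-2}.
\end{equation}
By \eqref{repr} and Lemma \ref{chain}, $\int gf\,d\pi-\int g\,d\pi\leq\sqrt{\I(f)}/\kappa$. Taking the supremum over $g$ proves the first inequality, and \eqref{compare} gives the second.
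\end{proof}

\begin{rque}
When $\cX$ is finite, no limit is needed. Solve $-Lu=g-\int g\,d\pi$. At a maximum point of $\Gamma(u)$ we have $\kappa\Gamma(u)\leq\Gamma_2(u)\leq\Gamma(u,g)\leq\sqrt{\Gamma(u)}$, so $\Gamma(u)\leq\kappa^{-2}$ everywhere. Then
$$\int g(f-1)\,d\pi=\int\Gamma(u,f)\,d\pi=2\int\sqrt f\,\Gamma(u,\sqrt f)\,d\pi\leq\frac1\kappa\sqrt{\I(f)}.$$
\end{rque}

\begin{proof}[Proof of Corollary \ref{diam}]
We argue as in \cite{LMP}, with the resolvent in place of the semigroup. For $g$ as above, Cauchy--Schwarz and \eqref{gradient} give
$$|g(x)-\lambda u_\lambda(x)|=|Lu_\lambda(x)|\leq\sqrt{2J(x)\Gamma(u_\lambda)(x)}\leq\sqrt{2J(x)}/\kappa.$$
Letting $\lambda\to0$ yields $|g(x)-\int g\,d\pi|\leq\sqrt{2J(x)}/\kappa$, which gives the first bound. The second follows from \eqref{compare} applied to Dirac masses.
\end{proof}

\section{The weak inequalities under CDE'$(\kappa_e,\infty)$}\label{sectCDE}

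Throughout this section we assume CDE'$(\kappa_e,\infty)$ and write $f_t:=P_tf$.

\subsection{Two consequences of the curvature condition}

Both facts below are known: (i) comes from \cite{Mun}, and (ii) is the integrated form of \cite[Lemma 4.1(i)]{FS}. We include the short proofs.

\begin{lem}\label{decay}
(i) CD$(\kappa_e,\infty)$ holds, and so $d\leq D:=2J/\kappa_e$.

(ii) $\I(f_t)\leq e^{-2\kappa_et}\,\I(f)$ for every density $f$.
\end{lem}

\begin{proof}
(i) Apply the condition to $1+\epsilon u$ with $u$ bounded, divide by $\epsilon^2$ and let $\epsilon\to0$. Then use Corollary \ref{diam}.

(ii) Both sides are continuous in $f\in L^1(\pi)$, because $f\mapsto\sqrt f$ is continuous into $L^2(\pi)$, where $L$ is bounded. So we may assume $0<\inf f\leq\sup f<\infty$. Then $h:=\sqrt{f_t}$ solves $\partial_th=L(h^2)/(2h)=Lh+\Gamma(h)/h$ in $\ell^\infty(\cX)$. As $\int L\Gamma(h)\,d\pi=0$,
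$$\frac d{dt}\int\Gamma(h)\,d\pi=2\int\Gamma\Big(h,Lh+\frac{\Gamma(h)}h\Big)d\pi=-2\int\tG_2(h)\,d\pi\leq-2\kappa_e\int\Gamma(h)\,d\pi.\qedhere$$
\end{proof}

\subsection{A coupling along the heat flow}

\begin{proof}[Proof of Theorem \ref{thmCDE}]
Set $A:=\sqrt{J\,\I(f)}/\kappa_e$. By Lemma \ref{decay},
\begin{equation}\label{integrals}
\int_0^\infty\sqrt{J\,\I(f_t)}\,dt\leq A,\qquad\frac D4\int_0^\infty\I(f_t)\,dt\leq\frac{A^2}4.
\end{equation}

\emph{The coupling.} By irreducibility, $f_t>0$ for $t>0$. Start from $X_0\sim f\pi$ and run the chain, but accept a jump from $x$ to $y$ attempted at time $t$ only with probability $(1-f_t(y)/f_t(x))_+$. The resulting Markov process has jump rates $q_t(x,y)\leq K(x,y)$, and
$$j_t(x,y):=f_t(x)\pi(x)q_t(x,y)=(f_t(x)-f_t(y))_+K(x,y)\pi(x).$$
By reversibility, $\sum_y\big(j_t(y,x)-j_t(x,y)\big)=\pi(x)Lf_t(x)$. Thus $f_t\pi$ solves the forward equation of the process. This is a linear equation in $\ell^1(\cX)$ with bounded coefficients, so its solution is unique and $X_t\sim f_t\pi$.

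Let $N$ be the total number of jumps. By Lemma \ref{flux}(i) with $a=1$ and \eqref{integrals},
$$\E N=\int_0^\infty\sum_{x,y}j_t(x,y)\,dt\leq A<\infty.$$
So the process stops at a point $X_\infty$, whose law is $\lim f_t\pi=\pi$, and $d(X_0,X_\infty)\leq N$.

\emph{Its cost.} Let $Z$ be either $X_0$ or $X_\infty$, and put
$$m:=\E[d(X_0,X_\infty)\,|\,Z],\qquad M^2:=\E[m^2],\qquad a_t(x):=\E[m\,|\,X_t=x].$$
Then $0\leq a_t\leq D$, and $\int a_t^2f_t\,d\pi\leq M^2$ by Jensen's inequality. Moreover
$$M^2=\E[m\,d(X_0,X_\infty)]\leq\E[mN].$$

If $Z=X_0$, then $m$ is known at time $0$. Lemma \ref{flux}(i) and \eqref{integrals} give
$$\E[mN]=\int_0^\infty\E\Big[m\sum_yq_t(X_t,y)\Big]dt=\int_0^\infty\sum_{x,y}a_t(x)j_t(x,y)\,dt\leq MA.$$
Hence $\tW_2(\pi|f\pi)^2\leq M^2\leq A^2$.

If $Z=X_\infty$, we apply the Markov property at each jump time, and then Lemma \ref{flux}(ii) and \eqref{integrals}:
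$$\E[mN]=\E\sum_{t:\,X_t\neq X_{t-}}a_t(X_t)=\int_0^\infty\sum_{x,y}a_t(y)j_t(x,y)\,dt\leq MA+\frac{A^2}4.$$
Since $MA\leq(M^2+A^2)/2$, we get $\tW_2(f\pi|\pi)^2\leq M^2\leq\frac32A^2$.
\end{proof}

\section{The $L^1$ inequality under positive coarse Ricci curvature}\label{sectOll}

\begin{proof}[Proof of Theorem \ref{thmOll}]
Let $g$ be bounded and $1$-Lipschitz. Then $|P_tg(x)-P_tg(y)|\leq W_1(\delta_xP_t,\delta_yP_t)\leq e^{-\kappa_ct}d(x,y)$, so $u_\lambda$ is $1/\kappa_c$-Lipschitz. Put $h:=\sqrt f$. As in \cite{FS}, the identity $(a+b)^2=2a^2+2b^2-(a-b)^2$ gives
$$\sum_{x\neq y}(h(x)+h(y))^2K(x,y)\pi(x)\leq4J-\frac12\I(f).$$
Therefore, by Cauchy--Schwarz,
\begin{align*}
\int\Gamma(u_\lambda,f)\,d\pi&\leq\frac1{2\kappa_c}\sum_{x\neq y}|h(x)-h(y)|\,(h(x)+h(y))K(x,y)\pi(x)\\
&\leq\frac1{2\kappa_c}\sqrt{\tfrac12\I(f)}\,\sqrt{4J-\tfrac12\I(f)}.
\end{align*}
We conclude by \eqref{repr} and Kantorovich--Rubinstein duality.
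\end{proof}

\section{Examples}\label{sectEx}

\subsection{The two-point space}

Take $\cX=\{0,1\}$ and $K\equiv1/2$, so that $J=1/2$. Here $Lu=\int u\,d\pi-u$ and $\Gamma(u)$ is constant. Hence $\Gamma_2(u)=\Gamma(u)$, and $\Gamma(u,\Gamma(u)/u)\leq0$ for $u>0$. All three curvature conditions hold with constant $1$. For $f=(1+\epsilon,1-\epsilon)$, we have $\I(f)=2-2\sqrt{1-\epsilon^2}\sim\epsilon^2$ as $\epsilon\to0$, while
$$W_\Gamma(f\pi,\pi)=\epsilon,\qquad W_1(f\pi,\pi)=\frac\epsilon2,\qquad\tW_2(\pi|f\pi)^2=\frac{\epsilon^2}{2(1+\epsilon)}.$$
So the constants are optimal in Theorems \ref{thmCD} and \ref{thmOll}, and in the first inequality of Theorem \ref{thmCDE}. We do not know the best constant in the second.

\begin{rque}
The bound on $\kappa\,d(x,y)$ in \cite[Corollary 1.11]{FS} has the prefactor $\min\{\sqrt{J(x)},\sqrt{J(y)}\}$, which has to be replaced by $\sqrt J$. Indeed, the kernel $K(x,\cdot)=(1-\epsilon,\epsilon)$ on $\{0,1\}$ has $\Gamma_2(u)=\frac12L\Gamma(u)+\Gamma(u)\geq\frac12\Gamma(u)$, while $J(0)=\epsilon$ is arbitrarily small. The corrected bound follows from Corollary \ref{diam} and \eqref{compare}.
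\end{rque}

\subsection{The discrete hypercube}

It is known that $d_\Gamma$ is in general not an intrinsic metric \cite[Section 2]{LMPR}. The following example shows that this affects the transport inequality itself. Let $W_{1,d_\Gamma}$ be the infimum of $\E\,d_\Gamma(X,Y)$ over couplings.

\begin{prop}\label{counter}
There is no constant $C$ such that $W_{1,d_\Gamma}(f\pi,\pi)^2\leq C\kappa^{-2}\,\I(f)$ for all finite chains satisfying CD$(\kappa,\infty)$ and all densities $f$.
\end{prop}

\begin{proof}
On $\{-1,1\}^n$ with uniform $\pi$, let $x^i$ be $x$ with its $i$-th sign flipped. Put $D_iu(x):=\frac12(u(x^i)-u(x))$ and $L:=\frac1n\sum_iD_i$. Then $\Gamma(u)=\frac1n\sum_i(D_iu)^2$. The $D_i$ commute and $D_i^2=-D_i$, so $\Gamma_2(u)=\frac1n\sum_i\Gamma(D_iu)\geq\frac1n\Gamma(u)$. We may thus take $\kappa=1/n$.

If $d(x,y)=k\geq1$, the function $z\mapsto\sqrt{n/k}\,\sum_{i:\,x_i\neq y_i}x_iz_i$ has $\Gamma=1$, which shows that $d_\Gamma(x,y)\geq2\sqrt{nk}$. Let $s(x):=\sum_ix_i$ and $g:=\sgn(s)\sqrt{n|s|}$. Then
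$$|g(x)-g(y)|\leq\sqrt{2n\,|s(x)-s(y)|}\leq2\sqrt{nk}\leq d_\Gamma(x,y).$$
For $f:=1+\epsilon s$ with $0<\epsilon<1/n$, it follows that
$$W_{1,d_\Gamma}(f\pi,\pi)\geq\int g(f-1)\,d\pi=\epsilon\sqrt n\int|s|^{3/2}\,d\pi\geq c\,\epsilon\,n^{5/4},$$
where $c>0$ is universal, by the central limit theorem. Since $\Gamma(s)=1$, we have $\I(f)\sim\epsilon^2$ as $\epsilon\to0$. The inequality would therefore force $c^2n^{5/2}\leq Cn^2$ for every $n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BE} D. Bakry and M. \'Emery, Diffusions hypercontractives. \textit{S\'eminaire de probabilit\'es XIX}, Lecture Notes in Math. 1123, Springer (1985), 177--206.

\bibitem{BHLLMY} F. Bauer, P. Horn, Y. Lin, G. Lippner, D. Mangoubi and S.-T. Yau, Li--Yau inequality on graphs. \textit{J. Differential Geom.} 99 (2015), 359--405.

\bibitem{CLW} L. Cheng, R. Li and L. Wu, Ricci curvature and $W_1$-exponential convergence of Markov processes on graphs. arXiv:1907.11036.

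\bibitem{CLY} F. Chung, Y. Lin and S.-T. Yau, Harnack inequalities for graphs with non-negative Ricci curvature. arXiv:1207.6612.

\bibitem{FS} M. Fathi and Y. Shu, Curvature and transport inequalities for Markov chains in discrete spaces. \textit{Bernoulli} 24 (2018), 672--698; arXiv:1509.07160.

\bibitem{GGW} F. Gao, A. Guillin and L. Wu, Bernstein type's concentration inequalities for symmetric Markov processes. arXiv:1002.2163.

\bibitem{GRST} N. Gozlan, C. Roberto, P.-M. Samson and P. Tetali, Kantorovich duality for general transport costs and applications. \textit{J. Funct. Anal.} 273 (2017), 3327--3405.

\bibitem{GLWY} A. Guillin, C. L\'eonard, L. Wu and N. Yao, Transportation-information inequalities for Markov processes. \textit{Probab. Theory Related Fields} 144 (2009), 669--695.

\bibitem{KKRT} B. Klartag, G. Kozma, P. Ralli and P. Tetali, Discrete curvature and abelian groups. \textit{Canad. J. Math.} 68 (2016), 655--674.

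\bibitem{LMP} S. Liu, F. M\"unch and N. Peyerimhoff, Bakry--\'Emery curvature and diameter bounds on graphs. arXiv:1608.07778.

\bibitem{LMPR} S. Liu, F. M\"unch, N. Peyerimhoff and C. Rose, Distance bounds for graphs with some negative Bakry--\'Emery curvature. arXiv:1705.08119.

\bibitem{Mar} K. Marton, A measure concentration inequality for contracting Markov chains. \textit{Geom. Funct. Anal.} 6 (1996), 556--571.

\bibitem{MST} J. M. Maz\'on, M. Solera and J. Toledo, The heat flow on metric random walk spaces. arXiv:1806.01215.

\bibitem{Mun} F. M\"unch, Remarks on curvature dimension conditions on graphs. arXiv:1501.05839.

\bibitem{Nor} J. R. Norris, \textit{Markov Chains}. Cambridge University Press (1997).

\bibitem{Oll} Y. Ollivier, Ricci curvature of Markov chains on metric spaces. \textit{J. Funct. Anal.} 256 (2009), 810--864.

\bibitem{OV} F. Otto and C. Villani, Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality. \textit{J. Funct. Anal.} 173 (2000), 361--400.

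\bibitem{OSY} R. Ozawa, Y. Sakurai and T. Yamada, Heat flow and concentration of measure on directed graphs with a lower Ricci curvature bound. arXiv:2011.11418.

\bibitem{Shu} Y. Shu, Hamilton--Jacobi equations on graph and applications. \textit{Potential Anal.} 48 (2018), 125--157.

\bibitem{Vil} C. Villani, \textit{Topics in Optimal Transportation}. Graduate Studies in Mathematics 58, American Mathematical Society (2003).

\bibitem{ZYLX} P. Zhang, H. Yin, C. Li and X. Xie, Formulating discrete probability flow through optimal transport. arXiv:2311.03886.

\end{thebibliography}

\end{document}
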